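\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\mathrm e}
\newcommand{\De}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The biharmonic Green function in arbitrary domains]
{The Biharmonic Green Function in Arbitrary Domains: the Optimal Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

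\begin{abstract}
The Green function of the bilaplacian with Dirichlet conditions can change sign.
We determine how negative it can be. For $3\le n\le7$ and every bounded open set
$\Omega\subset\R^n$ we prove that
$G_\Omega(x,y)\ge-|x-y|^{4-n}/(8(n-2)|\Sp^{n-1}|)$. The constant is optimal, even
among smooth domains. It follows that for $n=5,6,7$ the best upper bound for
biharmonic capacitary potentials is $n/4$. This settles, for the bilaplacian,
Maz'ya's question on the optimality of his bound $2$.
\end{abstract}
\maketitle

\section{\bf Introduction}

The subject of this article is the Green function $G_\Omega$ of the clamped plate problem
\begin{equation}\label{eq:plate}
\Delta^2u=f\quad\text{in }\Omega,\qquad u\in H^2_0(\Omega),
\end{equation}
where $\Omega\subset\R^n$ is an arbitrary bounded open set. Boggio \cite{Boggio}
showed that $G_\Omega$ is positive when $\Omega$ is a ball. The Boggio--Hadamard
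conjecture predicted the same for convex domains. It was disproved by Duffin
\cite{Duffin} and Garabedian \cite{Garabedian}; see \cite{GGS} for the history.
This leaves the problem of measuring the negative part of $G_\Omega$.

For smooth domains in dimension $n\ge3$, Grunau and Robert \cite{GR} proved that
the negative part is bounded, and Grunau, Robert and Sweers \cite{GRS} described
its behaviour near the boundary. Their constants depend on the domain. For
arbitrary domains, Nehari \cite{Nehari} and Grunau and Sweers \cite{GS} found
regions of positivity around the pole. Maz'ya \cite{Mazya79} and Mayboroda and
Maz'ya \cite{MM09,MM14} obtained pointwise estimates in low dimensions whose
constants do not depend on the domain.

When $n\ge5$ the problem can be restated in terms of the capacitary potential
$U_K$ of a compact set $K$. For the Laplacian one has $0\le U_K\le1$. For
$(-\Delta)^m$, Maz'ya \cite[Section~4]{Mazya02} proved that sets of positive
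capacity satisfy
\begin{equation}\label{eq:mazya}
0<U_K<2\quad\text{on }\R^n\setminus K
\end{equation}
if $m=2$ and $n=5,6,7$, or if $m\ge3$ and $n=2m+1,2m+2$. In
\cite[Problem~34]{Mazya18} he asked whether \eqref{eq:mazya} persists in higher
dimensions, and whether the constant $2$ is optimal.

Li \cite{Li} recently showed that \eqref{eq:mazya} fails for $m=2$, $n\ge9$ and
for $m\ge3$, $n\ge2m+3$. He places many tiny obstacles on a sphere, so that in
the limit the value of a function is prescribed there while its normal
derivative stays free. We call such a limiting obstacle a \emph{hinge}. In the
dimensions where \eqref{eq:mazya} holds, the hinge bounds the best constant from
below. The value is $n/4$ for $m=2$, and it is $2-1/m$ for $n=2m+2$. Thus $2$
cannot be lowered uniformly in $m$ and $n$ \cite[Remark~3.4]{Li}. As far as we
know, the best constant had not been determined for any of the pairs $(m,n)$
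covered by \eqref{eq:mazya}.

We prove that for the bilaplacian no obstacle does worse than a hinge. Our
results are the following.
\begin{itemize}
\item[(a)] For $3\le n\le7$ we find the best constant $c_n$ such that
$G_\Omega(x,y)\ge-c_n|x-y|^{4-n}$ in all bounded open sets
(Theorem~\ref{thm:green}). For instance,
\[
G_\Omega(x,y)\ge-\frac{|x-y|}{32\pi}\quad\text{in }\R^3,\qquad
G_\Omega(x,y)\ge-\frac1{32\pi^2}\quad\text{in }\R^4.
\]
\item[(b)] For $m=2$ and $n=5,6,7$, the optimal upper bounds in \eqref{eq:mazya}
are $5/4$, $3/2$ and $7/4$ (Theorem~\ref{thm:cap}).
\end{itemize}

To explain the method, consider first a second order operator. In the theory of
Beurling and Deny \cite{BD}, positivity of the Green function comes from the fact
that multiplying a function by its own sign does not increase the energy. This
operation does not preserve $H^2$. We replace the sign by an explicit $C^{1,1}$
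step $\phi$, which is the quotient of the even and the odd solution of the hinged
problem. We show that multiplication by $\phi$ does not increase the bending
energy of functions with mean zero on the sphere $\{\phi=0\}$. This is a single
scalar condition. It can be arranged by a M\"obius transformation that fixes both
poles, in the spirit of Hersch's balancing argument \cite{Hersch}. An exact
identity then writes the difference between $G_\Omega(x,y)$ and its hinged value
as a sum of two nonnegative terms. We compute in logarithmic polar coordinates,
as in the weighted positivity arguments of \cite{Mazya79,MM09}.

\medskip
\noindent\emph{Structure of the article.}
Section~\ref{sec:results} contains the statements, including the multiplier
inequality (Theorem~\ref{thm:mult}). Assuming that inequality, we prove
Theorem~\ref{thm:green} in Section~\ref{sec:green} and Theorem~\ref{thm:cap} in
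Section~\ref{sec:cap}. The inequality itself is proved in
Section~\ref{sec:mult}. The appendices contain a computation for $n=7$ and an
example in the plane.

\medskip
\noindent\emph{Notation.}
All functions are real. We write $B_R$ for the open ball of radius $R$ about the
origin, and set
\[
\omega=|\Sp^{n-1}|,\qquad a=\frac{n-4}2,\qquad b=\frac{n-2}2=a+1.
\]
For $n\ge3$, the fundamental solutions of $-\Delta$ and $\Delta^2$ are
\[
\Phi(z)=\frac{|z|^{2-n}}{(n-2)\omega},\qquad
\Gamma(z)=\frac{|z|^{4-n}}{2(n-2)(n-4)\omega},
\]
except that $\Gamma(z)=-\log|z|/(4\omega)$ when $n=4$. In all cases
$\nabla\Gamma(z)=-z\Phi(z)/2$. The inversion and the Kelvin transform with centre
$p$ are
\[
\iota_p(z)=p+\frac{z-p}{|z-p|^2},\qquad \KK_pf(z)=|z-p|^{4-n}f(\iota_pz).
\]
We use the classical identity
$\Delta^2\KK_pf=|z-p|^{-4-n}(\Delta^2f)\circ\iota_p$.

\section{\bf Set-up and main results}\label{sec:results}

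\subsection{Green functions}
Let $\Omega$ be bounded and open, and let $y\in\Omega$. Choose
$\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $y$. Then $G_\Omega(\cdot,y)$ is
the unique function with
\[
\Delta^2G_\Omega(\cdot,y)=\delta_y\ \text{ in }\Omega,\qquad
G_\Omega(\cdot,y)-\zeta\,\Gamma(\cdot-y)\in H_0^2(\Omega).
\]
It does not depend on $\zeta$, and $G_\Omega(x,y)=G_\Omega(y,x)$. We extend it by
zero outside $\Omega$.

\begin{theorem}\label{thm:green}
Let $3\le n\le7$. For every bounded open set $\Omega\subset\R^n$ and all distinct
$x,y\in\Omega$,
\begin{equation}\label{eq:main}
G_\Omega(x,y)\ge-\frac{|x-y|^{4-n}}{8(n-2)\omega}.
\end{equation}
The constant cannot be improved, even if $\Omega$ is required to be smooth and
connected.
\end{theorem}

\begin{remark}
Integrating \eqref{eq:main} against a load $0\le f\in C_c^\infty(\Omega)$ gives
an optimal substitute for the maximum principle. In $\R^4$, for example, the
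solution of \eqref{eq:plate} satisfies $u\ge-\|f\|_{L^1}/(32\pi^2)$. No bound of
the form $G_\Omega(x,y)\ge-C|x-y|^{4-n}$, with $C$ independent of $\Omega$, holds
for $n=2$ (Appendix~\ref{app:plane}) or for $n\ge9$ \cite[Theorem~1.3]{Li}.
\end{remark}

\subsection{Capacitary potentials}
Let $n\ge5$ and let $K\subset\R^n$ be compact. Denote by $\mathcal A_K$ the set of
functions in $C_c^\infty(\R^n)$ that equal $1$ near $K$. The capacitary potential
$U_K$ is the element of least norm in the closure of $\mathcal A_K$ for the norm
$\|\nabla^2u\|_{L^2}=\|\Delta u\|_{L^2}$. It is biharmonic outside $K$.

\begin{theorem}\label{thm:cap}
For $n=5,6,7$,
\[
\sup\bigl\{U_K(z):\ K\subset\R^n\text{ compact},\ z\notin K\bigr\}=\frac n4.
\]
\end{theorem}

The new part of Theorem~\ref{thm:cap} is the upper bound. The lower bound is
contained in \cite[Sections~2.3 and~3]{Li}.

\subsection{Main ingredients in the proofs}\label{sec:ingredients}
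Let $\C=\R\times\Sp^{n-1}$, with the product of Lebesgue measure and the uniform
probability measure. The corresponding distributional pairing is
$\la\cdot,\cdot\ra$. For a function $w$ on $\C$, let $\bar w(t)$ be its mean over
the sphere, and put
\[
\check w(t,\theta)=w(-t,\theta),\qquad u_w(z)=|z|^{-a}\,w\bigl(-\log|z|,\,z/|z|\bigr).
\]
Then $u_{\check w}=\KK_0u_w$. Define
\[
B=-\Delta_{\Sp^{n-1}}+b^2,\qquad \LL=\partial_t^2-2\partial_t-(B-1),\qquad
P=\LL^*\LL=\partial_t^4-2(B+1)\partial_t^2+(B-1)^2.
\]
With $|z|=\e^{-t}$ one has $\Delta u_w=|z|^{-a-2}\LL w$ and
$\Delta^2u_w=|z|^{-a-4}Pw$.

Let $\HH$ be the space of $w\in H^2_{\rm loc}(\C)$ such that $u_w$ and
$u_{\check w}$ belong to $H^2(B_1)$. We equip it with the symmetric form
\begin{equation}\label{eq:energy}
\E(w,v)=\int_{t>0}\bigl(\LL w\,\LL v+\LL\check w\,\LL\check v\bigr)
+4\int_{t=0}\bigl(\nabla_\theta w\cdot\nabla_\theta v+(b^2-1)wv-\partial_tw\,\partial_tv\bigr),
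\end{equation}
and write $\E(w)=\E(w,w)$. The form is bounded by the trace theorem, and it is
invariant under $w\mapsto\check w$. Since
\[
\LL w\,\LL v-\LL^*w\,\LL^*v
=-4\bigl((\partial_t^2-B+1)w\;\partial_tv+\partial_tw\;(\partial_t^2-B+1)v\bigr),
\]
an integration over $\{t<0\}$ gives
\begin{equation}\label{eq:chart}
\E(w,v)=\int_\C\LL w\,\LL v=\frac1\omega\int_{\R^n}\Delta u_w\,\Delta u_v\De z
\qquad\text{if $v$ vanishes near }t=-\infty.
\end{equation}
Every $v\in\HH$ is the sum of a function vanishing near $-\infty$ and one
vanishing near $+\infty$. Hence $\E$ is also invariant under translations in $t$.

\begin{definition}
A function $w\in H^2_{\rm loc}(\C)$ \emph{has poles} $(\lambda_+,\lambda_-)$ if
\[
u_w-4b\omega\lambda_+\Gamma\qquad\text{and}\qquad u_{\check w}-4b\omega\lambda_-\Gamma
\]
extend to biharmonic functions near the origin. If $\lambda_+=0$ we write
$w[+\infty]=u_w(0)$, and if $\lambda_-=0$ we write $w[-\infty]=u_{\check w}(0)$.
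We call $w$ \emph{regular} if it has poles $(0,0)$.
\end{definition}

For all such $w$, the distribution $Pw\in H^{-2}(\C)$ has compact support. Thus
$\la Pw,v\ra$ is defined for every $v\in H^2_{\rm loc}(\C)$. Regular functions
belong to $\HH$.

The odd and the even solution for a hinge at $t=0$ are
\begin{equation}\label{eq:SE}
S(t)=\frac{\sinh at}{a},\qquad E(t)=S(|t|)-\e^{-b|t|}\sinh|t|,
\end{equation}
where $S(t)=t$ if $a=0$. Our multiplier is their quotient,
\begin{equation}\label{eq:phi}
\phi(t)=\frac{E(t)}{S(t)}=\operatorname{sign}(t)\bigl(1-\chi(|t|)\bigr),\qquad
\chi(t)=\frac{\e^{-bt}\sinh t}{S(t)}.
\end{equation}
The function $\chi$ is smooth on $[0,\infty)$ and $\chi(0)=1$. So $\phi$ is odd
and of class $C^{1,1}$. The following inequality is the main step of the article.

\begin{theorem}\label{thm:mult}
Let $3\le n\le7$ and let $w$ be regular. Then $\phi w\in\HH$. If moreover
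$\bar w(0)=0$, then
\[
\E(\phi w)\le\E(w).
\]
\end{theorem}

\subsection{Open problems and discussions}
\begin{enumerate}
\item We do not determine the best constant in \eqref{eq:mazya} for $m\ge3$. It
seems likely that the hinge is again extremal. For $n=2m+2$ this would give the
value $2-1/m$.
\item Our proof does not cover $n=8$. In that dimension the function $\Theta$ in
\eqref{eq:Theta} is negative near $\xi=0$.
\item The domains that show optimality are far from convex. It would be
interesting to find the best constant in \eqref{eq:main} for convex domains.
\end{enumerate}

\section{\bf Proof of Theorem~\ref{thm:green}}\label{sec:green}

\subsection{Two Green formulas}

\begin{lemma}\label{lem:green}
Let $w$ be regular.
\begin{enumerate}
\item If $v\in\HH$, then $\E(w,v)=\la Pw,v\ra$.
\item If $v$ has poles $(\lambda_+,\lambda_-)$, then
\[
\la Pw,v\ra=\la Pv,w\ra+4b\bigl(\lambda_+w[+\infty]+\lambda_-w[-\infty]\bigr).
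\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a partition of unity in $t$ and by reflection, we may assume that $v$ vanishes
near $-\infty$. Then $u_v$ has compact support in $\R^n$. Since $\Delta^2u_w=0$
near the origin,
\[
\omega\la Pw,v\ra=\la\Delta^2u_w,u_v\ra_{\R^n}.
\]
Together with \eqref{eq:chart} this gives (1). In case (2), the distribution
$\Delta^2u_v$ is the sum of $4b\omega\lambda_+\delta_0$ and $|z|^{-a-4}Pv$. As
$u_w$ is smooth near the origin, we may move $\Delta^2$ onto $u_v$, which gives (2).
\end{proof}

\subsection{Transfer to the cylinder}
Both sides of \eqref{eq:main} behave in the same way under translations and
dilations. We may therefore assume that $x=0$ and $|y|=1$. Put
\[
\gamma=4b\omega\,G_\Omega(x,y).
\]
Then \eqref{eq:main} says that $\gamma\ge-1/4$, and we may suppose that $\gamma<0$.

Given a compact set $K\subset\C$, we say that $f\in H^2_{\rm loc}(\C)$ is
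\emph{clamped} if $\zeta f\in H_0^2(\C\setminus K)$ for all
$\zeta\in C_c^\infty(\C)$. This property is preserved by multiplication by
$C^{1,1}$ functions.

\begin{lemma}\label{lem:transfer}
There are a compact set $K\subset\C$ and clamped functions $w_+$ and $w_-$, with
poles $(1,0)$ and $(0,1)$ respectively, such that:
\begin{enumerate}
\item $w_+[-\infty]=w_-[+\infty]=\gamma$;
\item $\la Pw_\pm,f\ra=0$ for every clamped $f$;
\item $\E(f)\ge0$ for every clamped $f\in\HH$;
\item $\bar w_+(0)=\bar w_-(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inversion $\iota_y$ fixes $x=0$, has conformal factor $1$ there, and sends $y$
to infinity. It maps $(\R^n\setminus\Omega)\cup\{\infty\}$ onto a compact subset
of $\R^n\setminus\{0\}$. Let $K$ be the corresponding subset of $\C$. For a
function $g$ vanishing outside $\Omega$, define $Tg$ on $\C$ by $u_{Tg}=\KK_yg$.

Let $\rho$ be the Euclidean reflection that exchanges $0$ and $y$. Then
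$\iota_y\circ\iota_0=\rho\circ\iota_y$, and so $\KK_0\KK_yg=\KK_y(g\circ\rho)$.
Thus exchanging the ends of $\C$ amounts to exchanging $x$ and $y$.

Set
\[
w_+=4b\omega\,T\,G_\Omega(\cdot,x),\qquad w_-=4b\omega\,T\,G_\Omega(\cdot,y).
\]
By the Kelvin identity these functions are clamped, have the stated poles, and
satisfy $Pw_\pm=0$ outside $K$. This gives (2). Property (1) follows from the
symmetry of $G_\Omega$.

To prove (3), we claim that
\[
\E(Tg,Th)=\frac1\omega\int_\Omega\Delta g\,\Delta h\De z,\qquad g,h\in H^2_0(\Omega).
\]
By density it suffices to treat $g,h\in C_c^\infty(\Omega)$. If $h$ vanishes near
$y$, the claim follows from \eqref{eq:chart} and the Kelvin identity. By symmetry
it also holds if $h$ vanishes near $x$. A partition of unity gives the general
case. Now let $f\in\HH$ be clamped, and take $\zeta\in C_c^\infty(\C)$ equal to
$1$ near $K$. Both $\zeta f$ and $(1-\zeta)f$ lie in $T(H_0^2(\Omega))$, so
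$\E(f)\ge0$.

It remains to arrange (4). For any $\tau\in\R$, the poles and properties (1)--(3)
are preserved if we translate $K$ by $-\tau$ and replace $w_\pm$ by
$\e^{\mp a\tau}w_\pm(\cdot+\tau)$. We therefore need a zero of the continuous
function
\[
\mu(\tau)=\e^{-a\tau}\bar w_+(\tau)-\e^{a\tau}\bar w_-(\tau).
\]
As $\tau\to+\infty$, we have $\e^{a\tau}\bar w_-(\tau)\to\gamma<0$. The first term
of $\mu$ is $r^{n-4}$ times the mean of $u_{w_+}$ over the sphere of radius
$r=\e^{-\tau}$. It tends to $1/(n-4)$ if $n\ge5$, and to $+\infty$ if $n=4$. It
also tends to $+\infty$ if $n=3$, because then
$G_\Omega(x,x)=\|\Delta G_\Omega(\cdot,x)\|_{L^2}^2>0$. Hence $\mu>0$ near
$+\infty$. By symmetry $\mu<0$ near $-\infty$, so $\mu$ has a zero.
\end{proof}

\subsection{Proof of the lower bound}
On radial functions, $P=(\partial_t^2-a^2)(\partial_t^2-(a+2)^2)$. For $t>0$ we have
\begin{equation}\label{eq:SminusE}
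S-E=\tfrac12\,\e^{-at}(1-\e^{-2t}).
\end{equation}
So $PS=0$, and $PE=0$ for $t\ne0$. The function $E$ is even and
$E(0)=E'(0+)=0$, so it is of class $C^2$. Hence there is a constant $\kappa$ such
that
\begin{equation}\label{eq:PE}
\la PE,v\ra=\kappa\,\bar v(0),\qquad v\in H^2_{\rm loc}(\C).
\end{equation}
Note that $u_S-4b\omega\Gamma$ is constant. By \eqref{eq:SminusE}, the functions
$w_\pm^*=(E\pm S)/2$ have the same poles as $w_\pm$, and
\[
w_+^*[-\infty]=w_-^*[+\infty]=-\tfrac14 .
\]

The differences $d_\pm=w_\pm-w_\pm^*$ are therefore regular. By
Lemma~\ref{lem:transfer}(2) and \eqref{eq:PE},
\[
\la Pd_+,w_-\ra=-\tfrac\kappa2\,\bar w_-(0).
\]
By Lemma~\ref{lem:green}(2),
\[
\la Pd_+,w_-^*\ra=\la Pw_-^*,d_+\ra+4b\,d_+[-\infty]
=\tfrac\kappa2\,\bar w_+(0)+4b\bigl(\gamma+\tfrac14\bigr).
\]
Put $\sigma=\bar w_+(0)+\bar w_-(0)$. Subtracting the two identities and using
Lemma~\ref{lem:green}(1), we find
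\[
\E(d_+,d_-)=-\tfrac12\kappa\sigma-4b\bigl(\gamma+\tfrac14\bigr).
\]
Now consider the regular functions
\[
p=d_++d_-=w_++w_--E,\qquad w=d_+-d_-=w_+-w_--S.
\]
The last identity becomes
\begin{equation}\label{eq:pw}
\E(p)-\E(w)=-2\kappa\sigma-16b\bigl(\gamma+\tfrac14\bigr).
\end{equation}

Since $E=\phi S$, the function
\[
f=p-\phi w=(w_++w_-)-\phi\,(w_+-w_-)
\]
is clamped. It belongs to $\HH$ by Theorem~\ref{thm:mult}, and
$\bar f(0)=\sigma$ because $\phi(0)=0$. Thus
$\E(p,f)=\la Pp,f\ra=-\kappa\sigma$, and
\[
\E(\phi w)=\E(p-f)=\E(p)+2\kappa\sigma+\E(f).
\]
Combining this with \eqref{eq:pw} gives
\begin{equation}\label{eq:identity}
16b\bigl(\gamma+\tfrac14\bigr)=\E(f)+\bigl(\E(w)-\E(\phi w)\bigr).
\end{equation}
The first term on the right is nonnegative by Lemma~\ref{lem:transfer}(3). By
Lemma~\ref{lem:transfer}(4) we have $\bar w(0)=0$, so the second is nonnegative by
Theorem~\ref{thm:mult}. This proves \eqref{eq:main}.

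\subsection{Optimality}
As in \cite{Li}, we approximate a hinge by thin obstacles. We use a flat hinge and
obstacles of codimension three, so that $n=3$ and $n=4$ are covered as well.

Let $x=e_n/2$, $y=-e_n/2$ and $\Pi=\{z_n=0\}$. Define
\[
g(z)=\begin{cases}
\Gamma(z-x)-\Gamma(z-y)-\frac14z_n\Phi(z-y),& z_n\ge0,\\[2pt]
\frac14z_n\Phi(z-x),& z_n\le0.
\end{cases}
\]
On $\Pi$, both expressions give
\[
g=0,\qquad \partial_ng=\tfrac14\Phi(z-x),\qquad \partial_n^2g=\tfrac12\partial_n\Phi(z-x).
\]
Hence $\Delta^2g-\delta_x$ is a measure on $\Pi$ with a smooth density. Moreover
$|\nabla^jg|=O(|z|^{3-n-j})$ at infinity for $j\le2$, and
\[
g(y)=-\frac1{8(n-2)\omega}.
\]
It suffices to find domains for which $G_\Omega(y,x)$ approaches $g(y)$.

Take increasing finite sets $Z_j\subset\R^2$ with dense union. For $R>4$ put
\[
K_j=\{z\in\Pi:(z_1,z_2)\in Z_j\},\qquad \Omega_{R,j}=B_R\setminus K_j,\qquad
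V_R=\bigcap_jH_0^2(\Omega_{R,j}).
\]
We need two properties of $V_R$.
\begin{enumerate}
\item[(i)] Every $v\in V_R$ has zero trace on $\Pi$. Indeed, $H^2(\R^n)$ embeds in
the continuous functions of $(z_1,z_2,z_n)\in\R^3$ with values in $L^2(\R^{n-3})$.
\item[(ii)] If $v\in C^{1,1}$ has compact support in $B_R$ and vanishes on $\Pi$,
then $v\in V_R$. Indeed, cutting $v$ off within distance $\varepsilon$ of $K_j$
changes its Hessian by $O(\varepsilon^{-1})$ on a set of measure
$O(\varepsilon^3)$.
\end{enumerate}

Let $\psi=\zeta\,\Gamma(\cdot-x)$, where the cutoff $\zeta$ equals $1$ near $x$
and is supported within distance $1/4$ of $x$. Then $F=\Delta^2\psi-\delta_x$ is
smooth. We have $G_{\Omega_{R,j}}(\cdot,x)=\psi-u_{R,j}$, where
$u_{R,j}\in H^2_0(\Omega_{R,j})$ satisfies
\begin{equation}\label{eq:weak}
\int\Delta u\,\Delta v\De z=\int Fv\De z
\end{equation}
for all $v\in H^2_0(\Omega_{R,j})$. These spaces decrease with $j$. So $u_{R,j}$
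converges in $H^2$ to the function $u_R\in V_R$ that satisfies \eqref{eq:weak}
for all $v\in V_R$.

The function $u_*=\psi-g$ is locally $C^{1,1}$ and vanishes on $\Pi$. By (i), it
also satisfies \eqref{eq:weak} for all $v\in V_R$. Let $\zeta_R(z)=\zeta_1(z/R)$,
where $\zeta_1\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. By (ii),
$\zeta_Ru_*\in V_R$. Orthogonality now gives
\[
\|\Delta(u_*-u_R)\|_{L^2}\le\|\Delta(u_*-\zeta_Ru_*)\|_{L^2}=O(R^{1-n/2}).
\]
By the Sobolev inequality, $\nabla(\zeta_Ru_*-u_R)\to0$ in $L^{2n/(n-2)}$. Since
the traces on $\Pi$ vanish, $u_R\to u_*$ in $L^2_{\rm loc}$. All these functions
are biharmonic in a fixed neighbourhood of $y$, so they also converge at $y$.
Therefore
\[
\lim_{R\to\infty}\lim_{j\to\infty}G_{\Omega_{R,j}}(y,x)=g(y).
\]

Finally, $\Omega_{R,j}$ is connected, so it is an increasing union of smooth
connected domains. The union of their spaces $H_0^2$ is dense in
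$H_0^2(\Omega_{R,j})$. Their Green functions therefore converge to
$G_{\Omega_{R,j}}$ at $(y,x)$. This completes the proof of
Theorem~\ref{thm:green}. \qed

\section{\bf Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

Suppose first that $K$ has an interior point, which we take to be the origin. Then
$\Omega=\iota_0(\R^n\setminus K)\cup\{0\}$ is bounded and open. We claim that
\begin{equation}\label{eq:UG}
G_\Omega(z,0)=\Gamma(z)\bigl(1-U_K(\iota_0z)\bigr),\qquad z\in\Omega\setminus\{0\}.
\end{equation}
The right-hand side is a constant multiple of $\KK_0(1-U_K)$, so it is biharmonic
in $\Omega\setminus\{0\}$. Choose $\eta\in\mathcal A_K$ and write
$1-U_K=(1-\eta)+(\eta-U_K)$.

The first summand contributes $\zeta\Gamma$, where
$\zeta=(1-\eta)\circ\iota_0\in C_c^\infty(\Omega)$ equals $1$ near the origin. The
second is a limit of functions in $C_c^\infty(\R^n\setminus K)$, and $\KK_0$
preserves $\|\Delta\cdot\|_{L^2}$ on such functions. So it contributes an element
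of $H_0^2(\Omega)$. Since $n\ge5$, no nonzero distribution in $H^{-2}$ is supported
at a point. Hence the bilaplacian of the right-hand side of \eqref{eq:UG} equals
$\delta_0$ in $\Omega$, which proves the claim.

Theorem~\ref{thm:green} and \eqref{eq:UG} give $1-U_K\ge-(n-4)/4$, that is,
$U_K\le n/4$ outside $K$.

For a general nonempty compact set $K$, let $K_\delta$ be its closed
$\delta$-neighbourhood. The convex sets $\mathcal A_{K_\delta}$ increase to
$\mathcal A_K$ as $\delta\downarrow0$. Thus $U_{K_\delta}\to U_K$ in norm, and
hence locally uniformly outside $K$. The upper bound follows.

Conversely, every bounded open set containing the origin arises from some $K$ as
in \eqref{eq:UG}. The optimality of \eqref{eq:main} therefore shows that $n/4$
cannot be lowered. \qed

\section{\bf Proof of Theorem~\ref{thm:mult}}\label{sec:mult}

On spherical harmonics of degree $\ell$, the operator $B$ acts as $\beta^2$, where
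$\beta=b+\ell$. The form \eqref{eq:energy} is diagonal in an orthonormal basis of
spherical harmonics, and $\phi$ depends only on $t$. So we may prove the
inequality for each coefficient of $w$ separately. Throughout this section we write
\[
M=2(\beta^2+1),\qquad\Lambda=(\beta^2-1)^2,\qquad
J_T(v)=\int_0^T\bigl(v''^2+Mv'^2+\Lambda v^2\bigr)\De t.
\]

\subsection{Bounds on the multiplier and two identities}

\begin{lemma}\label{lem:chi}
Let $k_1$, $k_2$ and $\eta$ be given by the following table.
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\\hline
k_1&1/2&1&3/2&2&3\\
k_2&1/2&4/3&5/2&4&9\\
\eta&1/4&4/3&15/4&8&175/12
\end{array}
\]
Then $k_1^2\le k_2$ and $\eta=-\chi'(0)\chi''(0)$. On $[0,\infty)$,
\begin{equation}\label{eq:chi1}
0<\chi\le1,\qquad 0\le-\chi'\le k_1\chi,\qquad\chi''\le k_2\chi.
\end{equation}
If $\ell\ge1$, then in addition
\begin{equation}\label{eq:chi2}
M\chi''-\chi''''\le2\Lambda\chi,\qquad M>2k_2,\qquad
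2\eta k_1+\frac{\eta^2}{M-2k_2}\le\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
For $n=3,4,5,6$ the function $\chi$ equals, respectively,
\begin{equation}\label{eq:chilist}
\frac{1+\e^{-t}}2,\qquad\frac12\int_0^2\e^{-st}\De s,\qquad
\frac{\e^{-t}+\e^{-2t}}2,\qquad\e^{-2t}.
\end{equation}
In each case $\chi(t)=\int\e^{-st}\,\nu(\mathrm ds)$ for a probability measure $\nu$
on $[0,2]$, whose first two moments are $k_1$ and $k_2$. Since $s^j$ is increasing
and $\e^{-st}$ is nonincreasing in $s$, Chebyshev's inequality gives
\[
0\le(-1)^j\chi^{(j)}\le\chi\int s^j\,\nu(\mathrm ds).
\]
This yields \eqref{eq:chi1} and $\chi''''\ge0$, and we have $\eta=k_1k_2$. For
$n=7$, Appendix~\ref{app:seven} proves \eqref{eq:chi1} and $\chi''''\ge0$ and
computes $\eta$.

It follows that $M\chi''-\chi''''\le M'k_2\chi$, where $M'=M$ for $n\ge4$. For
$n=3$ we have $\chi''''=\chi''$, and we take $M'=M-1$. The quantities $M$,
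$\Lambda$ and $\Lambda/M'$ increase with $\beta>1$. It is therefore enough to check
the required numerical inequalities for $\ell=1$, that is, for $\beta=n/2$. There
we have
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\\hline
M&13/2&10&29/2&20&53/2\\
\Lambda&25/16&9&441/16&64&2025/16\\
M'k_2/2&22/16&20/3&290/16&40&1908/16\\
2\eta k_1+\eta^2/(M-2k_2)&<1&<3&<13&<38&<113
\end{array}
\]
In each column $M>2k_2$, and the last two entries are smaller than $\Lambda$.
\end{proof}

The explicit formulas \eqref{eq:chilist} and \eqref{eq:chi7} show that
$\int_0^\infty(\chi'^2+\chi''^2)\,\e^{-2at}\De t<\infty$. Hence the bounded function
$\phi(-\log|z|)$ belongs to $H^2(B_1)$. If $w$ is regular, then $u_w$ and
$u_{\check w}$ are smooth near the origin, and so $\phi w\in\HH$. This is the first
assertion of Theorem~\ref{thm:mult}.

We shall use two integrations by parts. On harmonics of degree $\ell$ we have
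$\LL v=v''-2v'-(\beta^2-1)v$, and for $v\in H^2(0,T)$,
\begin{equation}\label{eq:ibp1}
\int_0^T(\LL v)^2\De t=J_T(v)+\Bigl[-2v'^2+2(\beta^2-1)(v^2-vv')\Bigr]_0^T.
\end{equation}
Next, for $h\in C^4[0,T]$ and $g\in H^2(0,T)$,
\begin{align}\label{eq:ibp2}
J_T(hg)={}&\int_0^T\Bigl(h^2g''^2+Q(h)\,g'^2+h\,(h''''-Mh''+\Lambda h)\,g^2\Bigr)\De t\notag\\
&+\Bigl[2hh'g'^2+2hh''gg'+(h'h''-hh'''+Mhh')\,g^2\Bigr]_0^T,
\end{align}
where
\[
Q(h)=2h'^2-4hh''+Mh^2.
\]
Both identities can be verified by differentiating the brackets.

\subsection{The nonradial modes}
Let $v(t)$ be a coefficient of $w$ of degree $\ell\ge1$. Since $w$ is regular, $v$
and its derivatives are $O(\e^{-(\beta-1)|t|})$ at both ends, and $\beta>1$. Apply
\eqref{eq:ibp1} to $v$ and $\check v$. The terms at $t=0$ cancel those in
\eqref{eq:energy}, so this mode contributes $J_\infty(v)+J_\infty(\check v)$ to
$\E(w)$. The same holds for $\phi v$. As $\phi$ is odd, it suffices to prove that
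$J_\infty(\phi v)\le J_\infty(v)$.

Identity \eqref{eq:ibp2}, with $h=\phi=1-\chi$ and $g=v$, gives
\begin{equation}\label{eq:high}
J_\infty(v)-J_\infty(\phi v)
=\int_0^\infty\bigl((1-\phi^2)v''^2+A_1v'^2+A_0v^2\bigr)\De t-\eta\,v(0)^2,
\end{equation}
where
\begin{align*}
A_1&=M\chi(2-\chi)-2\chi'^2-4(1-\chi)\chi'',\\
A_0&=\Lambda\chi(2-\chi)-(1-\chi)(M\chi''-\chi'''').
\end{align*}
By Lemma~\ref{lem:chi},
\[
A_1\ge(M-2k_2)\chi(2-\chi)\ge(M-2k_2)\chi^2,\qquad A_0\ge\Lambda\chi^2.
\]
The same lemma bounds the boundary term:
\begin{align*}
\eta\,v(0)^2=-\eta\int_0^\infty(\chi^2v^2)'\De t
&\le\int_0^\infty\chi^2\bigl(2\eta k_1v^2+2\eta|vv'|\bigr)\De t\\
&\le\int_0^\infty\chi^2\bigl((M-2k_2)v'^2+\Lambda v^2\bigr)\De t.
\end{align*}
Hence \eqref{eq:high} is nonnegative.

\subsection{The radial mode}
Now let $v=\bar w$ and $\beta=b$. By hypothesis $v(0)=0$. This mode therefore
contributes $I(v)+I(\check v)$ to $\E(w)$, where
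\[
I(v)=\int_0^\infty(\LL v)^2\De t-2v'(0)^2.
\]
It suffices to prove that $I(\phi v)\le I(v)$. For large $t$ we have
$v=\e^{-at}(\alpha_0+\alpha_1\e^{-2t})$ with constants $\alpha_0,\alpha_1$. By
approximation in $H^2$ on a bounded interval, keeping $v(0)=0$, we may assume that
$v$ is smooth on $[0,\infty)$.

\subsubsection{The case $4\le n\le7$}
The terms at $T$ in \eqref{eq:ibp1} tend to zero, both for $v$ and for $\phi v$.
For $n=4$ this uses $\beta=1$. So $I=J_\infty$ on these two functions.

The function $g=v/S$ is smooth on $[0,\infty)$, and
\[
v=Sg,\qquad\phi v=Eg.
\]
We apply \eqref{eq:ibp2} with $h=S$ and with $h=E$. Both functions solve
$h''''-Mh''+\Lambda h=0$ on $[0,\infty)$. The terms at $0$ vanish, because
$h(0)=0$ and $S''(0)=E'(0)=0$.

The terms at $T$ tend to zero. For $a>0$ they are $O(\e^{-2aT})$. For $a=0$ they
are $O(1/T)$, since $g=O(1/t)$, $g'=O(1/t^2)$, $h=O(t)$ and $h'=O(1)$, while $h''$
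and $h'''$ decay exponentially. Consequently
\begin{equation}\label{eq:radial}
I(v)-I(\phi v)=\int_0^\infty\bigl((S^2-E^2)\,g''^2+\Theta\,g'^2\bigr)\De t,
\qquad\Theta=Q(S)-Q(E).
\end{equation}
We have $0\le E\le S$ by \eqref{eq:chi1}, so it remains to show that $\Theta\ge0$.

The symmetric bilinear form associated with $Q$ satisfies
\[
Q(\e^{\lambda t},\e^{\mu t})=(2\lambda\mu-2\lambda^2-2\mu^2+M)\,\e^{(\lambda+\mu)t},
\qquad M=a^2+(a+2)^2.
\]
Put $\xi=\e^{-2t}\in(0,1]$ and write $\Theta=2Q(S,S-E)-Q(S-E)$. Using
\eqref{eq:SminusE}, we obtain
\begin{equation}\label{eq:Theta}
\Theta=2(b+\xi)\frac{1-\xi^a}{a}-2a+2(a+2)\xi-\xi^a\,(b+2\xi-b\xi^2).
\end{equation}
When $a=0$, the quotient $(1-\xi^a)/a$ is to be read as $-\log\xi$.

For $n=4,5,6$ we have $0\le a\le1$, so $(1-\xi^a)/a\ge1-\xi$ and $\xi^a\le1$. This
gives
\[
\Theta\ge(2-b)(1-\xi^2)+2\xi>0.
\]
For $n=7$, formula \eqref{eq:Theta} reads
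\[
\Theta=\frac13+\frac{25}3\,\xi-\xi^{3/2}\Bigl(\frac{35}6+\frac{10}3\,\xi-\frac52\,\xi^2\Bigr).
\]
The expression in parentheses is at most $35/6+10/9<7$, so again $\Theta>0$.

\subsubsection{The case $n=3$}
Put $r=\e^{-t}$ and $Y(r)=r^{3/2}v(t)$, and let primes now denote derivatives in
$r$. Then $Y$ is smooth on $[0,1]$ and $Y(0)=Y(1)=0$. Since $\phi=(1-r)/2$ and
$\Delta u_v=Y''/r$, we have
\begin{align*}
I(v)&=\int_0^1Y''^2\De r-2Y'(1)^2,\\
I(\phi v)&=\frac14\int_0^1\bigl((1-r)Y''-2Y'\bigr)^2\De r
=\frac14\int_0^1(1-r)^2Y''^2\De r+\frac12\int_0^1Y'^2\De r+\frac12Y'(0)^2.
\end{align*}
Let $q(r)=1-(1-r)^2/4$ and $X=\int_0^1q\,Y''^2\De r$. Then
\[
I(v)-I(\phi v)=X-2Y'(1)^2-\frac12Y'(0)^2-\frac12\int_0^1Y'^2\De r.
\]
Note that $1/q\le1+(1-r)^2/3\le4/3$, and that
\[
Y'(1)=\int_0^1rY''\De r,\qquad Y'(0)=-\int_0^1(1-r)Y''\De r,\qquad\int_0^1Y'\De r=0.
\]
The Cauchy--Schwarz and Poincar\'e inequalities give
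\[
Y'(1)^2\le\frac{31}{90}X,\qquad Y'(0)^2\le\frac49X,\qquad
\int_0^1Y'^2\De r\le\frac4{3\pi^2}X.
\]
Since $\frac{31}{45}+\frac29+\frac2{3\pi^2}<1$, we conclude that
$I(\phi v)\le I(v)$. This completes the proof of Theorem~\ref{thm:mult}. \qed

\appendix

\section{The multiplier in dimension seven}\label{app:seven}

Let $n=7$. Put $r=\e^{-t}\in(0,1]$ and $\vartheta=r\partial_r=-\partial_t$, and set
\[
D=1+r+r^2,\qquad g=\frac{1+r}{D},\qquad Y=-\vartheta g=\frac{2r^2+r^3}{D^2}.
\]
Since $(1-r^3)g=1-r^2$, formula \eqref{eq:phi} becomes
\begin{equation}\label{eq:chi7}
\chi=\tfrac32\,r^3g=\tfrac32\,(r^2-1+g).
\end{equation}
Differentiation gives
\begin{align*}
D^3\,\vartheta Y&=4r^2+3r^3-3r^4-r^5,\\
D^4\,\vartheta^2Y&=8r^2+5r^3-28r^4-17r^5+4r^6+r^7,\\
D^5\,\vartheta^3Y&=16r^2-r^3-165r^4-110r^5+119r^6+66r^7-5r^8-r^9.
\end{align*}
For $0<r\le1$ it follows that $0\le Y\le2r^2$, $\vartheta Y\ge0$ and
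$\vartheta^3Y\le16r^2$. The first expression in \eqref{eq:chi7} gives
\[
-\chi'=3\chi-\tfrac32r^3Y\le3\chi,\qquad
\chi''=9\chi-\tfrac32r^3(6Y+\vartheta Y)\le9\chi.
\]
The second gives
\[
-\chi'=\tfrac32(2r^2-Y)\ge0,\qquad\chi''''=\tfrac32(16r^2-\vartheta^3Y)\ge0.
\]
In particular $0<\chi\le\chi(0)=1$. At $r=1$ we have $Y=1/3$ and $\vartheta Y=1/9$.
Hence $\chi'(0)=-5/2$, $\chi''(0)=35/6$ and $\eta=175/12$.

\section{Absence of a lower bound in the plane}\label{app:plane}

\begin{proposition}
Let $\Omega_R=B_R\setminus\{0\}\subset\R^2$ and $x=-y=e_2$. Then
$G_{\Omega_R}(x,y)\to-\infty$ as $R\to\infty$.
\end{proposition}

\begin{proof}
In the plane, $G_{\Omega_R}$ is the reproducing kernel of $H^2_0(\Omega_R)$ with
the norm $\|\Delta v\|_{L^2}$. In terms of the dual norm,
\[
4G_{\Omega_R}(x,y)=\|\delta_x+\delta_y\|_*^2-\|\delta_x-\delta_y\|_*^2.
\]
Every $v\in H^2_0(\Omega_R)$ vanishes at the origin, and second differences
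annihilate affine functions. Therefore
\[
|v(x)+v(y)|=|v(x)+v(y)-2v(0)|\le C\|\nabla^2v\|_{L^2(B_2)}\le C\|\Delta v\|_{L^2},
\]
with $C$ independent of $R$. So the first dual norm stays bounded.

Now take $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and let
$v(z)=z_2\,\zeta(\log|z|/\log R)$. Then $v\in C_c^\infty(\Omega_R)$,
$v(x)-v(y)=2$ and $\|\Delta v\|_{L^2}^2=O(1/\log R)$. So the second dual norm tends
to infinity.
\end{proof}

\end{document}
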